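\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Cf}{\operatorname{Coeff}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Carries and $p$-adic KZ connections]{Carries and invariant subbundles\\ of $p$-adic KZ connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ equations; Dwork congruences; master polynomials; carries}
\subjclass[2020]{12H25 (11D79, 14F30, 32G34, 33C65)}

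\begin{abstract}
We find all invariant subbundles of the $p$-adic Knizhnik--Zamolodchikov (KZ) connection associated with the master function $\prod_i(t-z_i)^{-m_i/\kappa}$. Here $p$ is any prime, the weights $m_i$ are any positive integers, and $\kappa$ is any number, rational or not, for which the exponents are nonresonant $p$-adic integers. The subbundles form a chain. Their ranks are the numbers that occur infinitely often as carries when the exponents are added in base $p$, and they are limits of spans of polynomial solutions modulo $p^s$. For hyperelliptic curves the subbundle of Varchenko and Zudilin turns out to be the only one, while for equal weights and almost every $\kappa$ there is a complete invariant flag.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The differential equation for the periods of the Legendre family $y^2=t(t-1)(t-x)$ has irreducible monodromy. Over the $p$-adic numbers it behaves differently. Dwork \cite{Dw} found a solution whose direction is a uniform limit of rational functions on the set of ordinary fibers, so that the equation has an invariant line subbundle there.

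Varchenko and Zudilin \cite{VZ} found the same phenomenon for the KZ equations of the curves $y^2=(t-z_1)\cdots(t-z_{2g+1})$. For $p>2g+1$ they proved Dwork-type congruences for the polynomial solutions modulo $p^s$, and obtained in the limit an invariant subbundle of rank $g$. Varchenko \cite{V2} constructed a subbundle of rank $g$ for the curves $y^q=(t-z_1)\cdots(t-z_{qg+1})$ with $q$ prime. Varchenko and Vologodsky \cite{VV} identified the subbundle of \cite{VZ} with a unit root subcrystal. Each of these papers treats one subbundle at special values of the parameter. We determine all of them, whenever the exponents are nonresonant $p$-adic integers.

Let $a=(a_1,\dots,a_n)\in\Z_p^n$. Our KZ connection has rank $n-1$ and describes the periods of $\prod_i(t-z_i)^{a_i}$. The $\mathfrak{sl}_2$ KZ equations with parameter $\kappa$ and positive integer highest weights $m_i$ correspond to $a_i=-m_i/\kappa$. We call $a$ \emph{nonresonant} if none of $a_1,\dots,a_n,\ a_1+\dots+a_n$ lies in $\Z$. Over $\C$ this is the classical condition for irreducibility. Let $[a_i]_s$ be the least nonnegative residue of $a_i$ modulo $p^s$. Then
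\[
c_s=\big\lfloor([a_1]_s+\dots+[a_n]_s)/p^s\big\rfloor
\]
is the $s$-th carry in the addition of $a_1,\dots,a_n$. It is also the number of $p^s$-hypergeometric solutions in the sense of \cite{SV2,V1}. Let $\Gamma(a)$ be the set of values that $c_s$ takes infinitely often. We prove two statements.
\begin{enumerate}
\item[(a)] For every $a\in\Z_p^n$ and $g\in\Gamma(a)$, the spans of the $p^s$-hypergeometric solutions with $c_s=g$ converge to an invariant subbundle $\Lc_g$ of rank $g$, and these subbundles form a chain (Theorem \ref{exist}).
\item[(b)] If $a_i=-m_i/\kappa$ and $a$ is nonresonant, there are no other proper nonzero invariant subbundles (Theorem \ref{main}).
\end{enumerate}
Thus the subbundle of \cite{VZ} exists for every odd $p$ and is the only one. In the setting of \cite{V2}, the number of proper nonzero subbundles is the order of $p$ modulo $q$. For exponents not proportional to integers we prove (b) under the digit condition \eqref{star}, which holds for all rational nonresonant $a$ and for almost all $a$. We have not been able to remove that condition in general.

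For rational exponents the connection has a Frobenius structure. In that case the existence of a chain with these ranks also follows from Katz's slope filtration \cite{Ka} and Blache's recent computation of the generic Newton polygon \cite{Bl}, and (b) is closely related to the parabolicity theorem of D'Addezio \cite{DA}. For irrational exponents, Frobenius only links the members of an aperiodic sequence of connections. There are no slopes, and those results do not apply. Our proofs do not use them.

In Section \ref{s2} we construct the Frobenius maps by hand, in the spirit of Mazur's theorem \cite{Ma}. In Section \ref{s3} we show that they contract Grassmannians. The input is a Kodaira--Spencer computation; these operators were used for KZ equations in \cite{VV}. Sections \ref{s4} and \ref{s5} give (a), and Section \ref{s6} gives (b). There we borrow from de Jong \cite{dJ}, Tsuzuki \cite{Ts} and D'Addezio \cite{DA} the idea of looking for overconvergent vectors in a convergent subobject. We produce such vectors by iterating Dwork's operator $\psi$, as in Hida's ordinary projection.

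\section{On carries}\label{s2}

Throughout, $p$ is any prime and $n\ge3$.

\subsection{Definition of carries}
For $b\in\Z_p$ write $b=[b]_s+p^sb^{(s)}$. A \emph{pair} $(a,c)$ consists of $a\in\Z_p^n$ and an integer $0\le c\le n-1$. Its \emph{successor} $(a',c')$ is defined by
\[
a_i=d_i+pa_i',\quad 0\le d_i<p,\qquad c'=\lfloor(c+d_1+\dots+d_n)/p\rfloor .
\]
The $s$-th successor is $(a^{(s)},c_s)$, where $c_s=\lfloor(c+\sum_i[a_i]_s)/p^s\rfloor$. Put $a_0=c+a_1+\dots+a_n$, so that $a_0^{(s)}=c_s+\sum_{i\ge1} a_i^{(s)}$. For $0\le i\le n$ let $d_{i,s}$ be the lowest digit of $a_i^{(s)}$. The master function and the master polynomials are
\[
\Phi=\prod_{i=1}^n(t-z_i)^{a_i},\qquad \Phi_s=\prod_{i=1}^n(t-z_i)^{[a_i]_s}.
\]
We treat $\Phi$ as a symbol with $d\Phi=\sum_i a_i\Phi\,dt/(t-z_i)$. Unless stated otherwise, sums over $i$ run from $1$ to $n$.

\subsection{Twisted de Rham modules}
Let $R$ be a $p$-adically complete $\Z_p$-algebra, and let $z\in R^n$ be such that $\Delta=\prod_{i<j}(z_i-z_j)$ is a unit. Let $M=M(a,c;z)$ be the quotient of $R[t]_{\deg<c}\oplus R\eta_1\oplus\dots\oplus R\eta_n$ by the relations
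\begin{equation}\label{rel}
\frac{dh}{dt}+\sum_i a_i\frac{h-h(z_i)}{t-z_i}+\sum_i h(z_i)\eta_i=0,\qquad h\in R[t],\ \deg h\le c .
\end{equation}
A polynomial $f$ stands for the form $f\Phi\,dt$, and $\eta_i$ for $a_i\Phi\,dt/(t-z_i)$, so \eqref{rel} says that $d(h\Phi)=0$. The module $M$ is free of rank $n-1$, with the basis $1,t,\dots,t^{c-1},\eta_{c+2},\dots,\eta_n$. Let $F\subset M$ be the span of $1,\dots,t^{c-1}$.

Here is a second description. Let $B^e$ be the $p$-adic completion of the module of functions of degree $\le e$ in $R[t,(t-z_1)^{-1},\dots,(t-z_n)^{-1}]$. Let $O_i=R[[t-z_i]]$, and let $B_i$ be the $p$-adic completion of $R((t-z_i))$. A \emph{cocycle} is a tuple $(\omega,\xi_1,\dots,\xi_n)$ with
\[
\omega\in B^{c-1}\Phi\,dt,\qquad \xi_i\in B_i\Phi,\qquad \omega-d\xi_i\in O_i\Phi\,dt .
\]
It is a \emph{coboundary} if $\omega=d(h\Phi)$ and $\xi_i-h\Phi\in(t-z_i)O_i\Phi$ for some $h\in B^c$. Subtracting the principal parts of the $\xi_i/\Phi$, we bring any cocycle to the normal form
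\[
\xi_i=r_i\Phi,\qquad \omega=\Big(f+\sum_i\frac{r_ia_i}{t-z_i}\Big)\Phi\,dt,\qquad r_i\in R,\ \deg f<c .
\]
A coboundary has this form only if $h$ is a polynomial. So the map to $f+\sum r_i\eta_i$ identifies cocycles modulo coboundaries with $M$.

When the $z_i$ are variables, define $\nabla_i$ by the Leibniz rule and the formulas
\begin{equation}\label{conn}
\nabla_if=\frac{\partial f}{\partial z_i}-a_i\frac{f-f(z_i)}{t-z_i}-f(z_i)\eta_i,\qquad
\nabla_i\eta_j=\frac{a_i\eta_j-a_j\eta_i}{z_i-z_j}\quad(j\ne i),
\end{equation}
together with $\eta_1+\dots+\eta_n=0$.

Suppose that all $a_i$ are integers $\ge2$ and that $R$ has no $p$-torsion. Then every generator is a polynomial form $dG$. Define its \emph{periods} to be $(G(z_1),\dots,G(z_n))$ modulo the diagonal. This gives a map $\per\colon M\otimes\Q\to(R\otimes\Q)^n/\text{diagonal}$.

\begin{lem}\label{per}
For such exponents $\per$ is a horizontal isomorphism. For all exponents, formulas \eqref{conn} define a flat connection on $M$.
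\end{lem}

\begin{proof}
Let $\delta_i$ be the class of the cocycle with $\omega=0$, $\xi_i=1$, and $\xi_j=0$ for $j\ne i$. Then $\sum\delta_i=0$. Subtracting the coboundary of $G$ shows that a generator $dG$ equals $-\sum G(z_i)\delta_i$. Hence $\delta_1,\dots,\delta_{n-1}$ generate $M\otimes\Q$, so they form a basis, and $\per$ is an isomorphism. Formulas \eqref{conn} express differentiation under the integral sign. The last assertion is a polynomial identity in $a$, so it extends to all exponents.
\end{proof}

\subsection{Frobenius maps}
Let $R$ have no $p$-torsion, and let $z_i'\equiv z_i^p\pmod p$. Objects attached to $(a',c';z')$ are marked with a prime.

\begin{thm}\label{frob}
There is a horizontal $R$-linear map $V\colon M\to M'$, compatible with base change and continuous in $a$, with the following properties.
\begin{enumerate}
\item[(i)] $V$ is injective, and its image is $F'+pM'$.
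\item[(ii)] If the $a_i'$ are integers $\ge2$, then $\per\circ V=p\cdot\per$.
\item[(iii)] Write $z_i'=z_i^p+pb_i$. Modulo $p^m$, the entries of $V$ are polynomials in $z,b,\Delta^{-1}$ of degree $O(m)$, uniformly in $a$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\tau=t^p$ and $\tau_i=z_i'+(t-z_i)^p$. For $\theta=\tau$ or $\tau_i$ define the pullback $\theta^*$ by $t\mapsto\theta$ and
\begin{equation}\label{pull}
\theta^*\Phi'=\Phi\,\Phi_1^{-1}\prod_j u_j^{a_j'},\qquad u_j=\frac{\theta-z_j'}{(t-z_j)^p}\equiv1\pmod p .
\end{equation}
For $\omega=w\,dt$ put
\[
S_i\omega=\sum_{j\ge0}\frac{(\tau-\tau_i)^{j+1}}{j+1}\,\tau_i^*\Big(\frac1{j!}\frac{d^jw}{dt^j}\Big).
\]
The divided derivatives are integral, so the series converges and is divisible by $p$. Taylor's formula gives $dS_i=\tau^*-\tau_i^*$ on forms and $S_id=\tau^*-\tau_i^*$ on functions. Since $pc'-\sum d_i\le c$, the map $\tau^*$ respects the conditions at infinity. Since $d_i<p$, the map $\tau_i^*$ respects the conditions at $z_i$. Therefore
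\[
\varphi(\omega,(\xi_i))=(\tau^*\omega,\ (\tau_i^*\xi_i+S_i\omega))
\]
defines a map $\varphi\colon M'\to M$, continuous in $a$, and $\varphi(F')\subset pM$.

We claim that $\varphi\colon M'+p^{-1}F'\to M$ is an isomorphism. It suffices to prove injectivity over each residue field of $R$. Suppose that $\varphi(\sum_{i\ge c'+2}r_i\eta_i+p^{-1}f)$ is the coboundary of $h$ over such a field. There $\Phi\Phi_1^{-1}$ has zero differential, so comparing the forms gives $t^{p-1}f(t^p)\,dt=d(h\Phi_1)$. This forces $f=0$ and $h\Phi_1=h_1(t^p)$, where $h_1$ is a rational function of degree $\le c'$ with poles among the $z_i'$. Comparing the $\xi_i$ shows that $h_1$ is a polynomial with $h_1(z_i')=r_i$, where $r_i=0$ for $i\le c'+1$. Hence $h_1=0$ and all $r_i$ vanish.

Thus $V=p\varphi^{-1}$ satisfies (i). For the exponents in (ii) we have $\varphi(\delta_i)=\delta_i$. This gives (ii), and shows that $V$ is horizontal for a dense set of exponents, hence for all.

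Modulo $p^m$ each of the series above has $O(m)$ terms. So $\varphi$ sends a basis vector to a cocycle given by rational functions of degree $O(m)$, whose denominators are products of powers of $\Delta$ and the $t-z_j$. Reduction to normal form uses Laurent coefficients of order $O(m)$. This proves the estimate of (iii) for the isomorphism of the claim. The estimate passes to the inverse, by inverting modulo $p$ and summing a geometric series.
\end{proof}

\subsection{Coefficients of master polynomials}
For $s\ge1$ and a cocycle with $\omega=w\Phi\,dt$, expand $w\Phi_s$ at $t=\infty$ and put
\[
J_s(\omega,\xi)=\big(\Cf_{t^{\ell p^s-1}}(w\Phi_s)\big)_{\ell=1,\dots,c_s}\in(R/p^s)^{c_s}.
\]
We have $a_i\equiv[a_i]_s$ modulo $p^s$, and these coefficients of a $t$-derivative vanish modulo $p^s$. So $J_s$ is a well-defined horizontal map on $M$. A \emph{lift} of $J_s$ is an $R$-linear map $M\to R^{c_s}$ that reduces to $J_s$.

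\begin{lem}\label{J}
Modulo $p$ we have $V=J_1$, where $F'$ is identified with $R^{c'}$ by the basis $t^{\ell-1}$. For $s\ge2$, every lift of $J_s$ has the form $J'\circ V$, where $J'$ is a lift of $J'_{s-1}$.
\end{lem}

\begin{proof}
By \eqref{pull}, the product of $\Phi_s/\Phi$ and $\tau^*(w\Phi'dt)$ equals
\[
p\,t^{p-1}w(t^p)\,\Phi'_{s-1}(t^p)\prod_ju_j^{\,a_j'-[a_j']_{s-1}}\,dt ,
\]
and the last product is congruent to $1$ modulo $p^s$. For $s=1$ this gives $J_1\varphi=0$ and $J_1(p^{-1}\varphi f)=f$ for $f\in F'$, which is the first statement. For $s\ge2$ it gives $J_s\varphi\equiv pJ'_{s-1}\pmod{p^s}$. So for a lift $J$ we can take $J'=p^{-1}J\varphi$.
\end{proof}

\section{Convergence}\label{s3}

\subsection{The field of analytic elements}
Let $K$ be a complete valued extension of $\Q_p$, with residue field $\Bbbk$. Let $E$ be the completion of $K(z_1,\dots,z_n)$ for the Gauss norm. Its valuation ring $E^\circ$ has residue field $\Bbbk(z)$. Let $\sigma$ be the $K$-linear endomorphism $z_i\mapsto z_i^p$ of $E$. The monomials $z^\alpha$, $0\le\alpha_i<p$, form an orthonormal basis of $E$ over $\sigma(E)$.

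Fix a pair $(a,c)$, and let $M_s=M(a^{(s)},c_s;z)\supset F_s$ over $E^\circ$. Theorem \ref{frob} gives maps $V\colon M_s\to\sigma^*M_{s+1}$, whose composites we denote by $V^l\colon M_s\to\sigma^{l*}M_{s+l}$. A \emph{subspace of $M_s$} means an $E$-subspace $X$ of $M_s\otimes E$. Its reduction $\bar X$ is the image of $X\cap M_s$ in $\bar M_s=M_s\otimes\Bbbk(z)$.

Let $\dist(X,Y)\le1$ be the norm of the natural map $X\to(M_s\otimes E)/Y$. On subspaces of a given dimension this is the usual complete ultrametric. Let $\epsilon(X)\le 1$ be the largest norm of the linear maps $\nabla_i\colon X\to(M_s\otimes E)/X$. Thus $X$ is invariant if and only if $\epsilon(X)=0$.

\subsection{Transversality}
Call $X$ \emph{transversal} if $\bar X\cap\bar F_s=0$ or $\bar X+\bar F_s=\bar M_s$.

\begin{lem}\label{trans}
If $\epsilon(X)<1$, then $X$ is transversal.
\end{lem}

\begin{proof}
The space $\bar X$ is stable under all $\nabla_i$. Suppose that $0\ne f\in\bar X\cap\bar F_s$, and that a functional $\beta\ne0$ kills $\bar X+\bar F_s$. By \eqref{rel}, $\sum h(z_i)\beta(\eta_i)=0$ whenever $\deg h\le c_s$. So at least $c_s+2$ of the numbers $\beta(\eta_i)$ are nonzero. By \eqref{conn}, $0=\beta(\nabla_if)=-f(z_i)\beta(\eta_i)$. Hence $f$ has at least $c_s+2$ roots, although $\deg f<c_s$.
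\end{proof}

\begin{lem}\label{contr}
Let $X,Y$ be subspaces of $\sigma^*M_{s+1}$, transversal to $\sigma^*F_{s+1}$, of codimensions $k\ge k'$. Then
\[
\dist(V^{-1}X,V^{-1}Y)\le\dist(X,Y),
\]
with an extra factor $|p|$ on the right if $k\ge c_{s+1}\ge k'$. If $Z$ is a transversal subspace of $M_{s+1}$, then so is $V^{-1}\sigma^*Z$ in $M_s$.
\end{lem}

\begin{proof}
Identify $M_s$ with $F'+pM'$, where $M'=\sigma^*M_{s+1}$. Passing from the norm of $M'$ to that of $M_s$ multiplies the norm of a vector by a factor between $1$ and $|p|^{-1}$. If $k\ge c_{s+1}$, then $X\cap M_s=p(X\cap M')$, so on $X$ the factor is exactly $|p|^{-1}$. If $k'\le c_{s+1}$, then $F'$ maps onto $M'/(Y\cap M')$, so on the quotient by $Y$ the factor is exactly $1$. At least one of these two cases occurs. Hence the norm of any linear map from $X$ to the quotient by $Y$ does not increase, and it is multiplied by $|p|$ if both cases occur.

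This proves the first statement. Applied to $\nabla_i$, it gives $\epsilon(V^{-1}\sigma^*Z)\le\epsilon(\sigma^*Z)\le|p|$, and Lemma \ref{trans} gives the second.
\end{proof}

\begin{thm}\label{div}
The elementary divisors of $V^l\colon M_0\to\sigma^{l*}M_l$ are $p^{e_1},\dots,p^{e_{n-1}}$, where $e_r=\#\{1\le j\le l\mid c_j<r\}$.
\end{thm}

\begin{proof}
By Theorem \ref{frob}(i), $\ext^rV^l$ is divisible by $p$ to the power $\sum_{j=1}^l\max(r-c_j,0)=e_1+\dots+e_r$. Choose a transversal subspace $X_l\subset M_l$ of codimension $r$, and put $X_{j-1}=V^{-1}\sigma^*X_j$. All the $X_j$ are transversal. So the map induced by $V$ from the quotient lattice by $X_{j-1}$ to that by $\sigma^*X_j$ has determinant of valuation $\max(r-c_j,0)$. Hence the divisibility is exact.
\end{proof}

For periodic digits this is a form of the generic $\mu$-ordinarity proved in \cite{Bl}.

\subsection{Descent of invariant subspaces}
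Every $v\in\sigma^*M_{s+1}\otimes E$ is uniquely a sum $\sum_\alpha z^\alpha\sigma^*v_\alpha$. We call the $v_\alpha$ its \emph{components}. We have
\[
z_i\nabla_i(z^\alpha\sigma^*v)=z^\alpha\sigma^*\big((\alpha_i+pz_i\nabla_i)v\big).
\]
Therefore the projector onto the summand with index $\alpha$ is
\begin{equation}\label{proj}
\lim_{m\to\infty}\ \prod_i\Big(1-(z_i\nabla_i-\alpha_i)^{(p-1)p^m}\Big).
\end{equation}
So if $X\subset M_s$ is invariant, then $VX$ is stable under these projectors, and $VX=\sigma^*X'$ for a unique invariant subspace $X'\subset M_{s+1}$. We call $X'$ the \emph{descent} of $X$.

\begin{thm}\label{nest}
Let $X,Y\subset M_0$ be invariant subspaces of codimensions $k\ge k'$. If $k\ge c_s\ge k'$ for infinitely many $s$, then $X\subset Y$.
\end{thm}

\begin{proof}
All the successive descents of $X$ and $Y$ are transversal by Lemma \ref{trans}. Lemma \ref{contr} gives $\dist(X,Y)\le|p|^m$ for every $m$.
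\end{proof}

\section{KZ equations}\label{s4}

\subsection{KZ equations}
From now on the initial carry is $c=0$. We consider the system
\begin{equation}\label{KZ}
\frac{\partial I_j}{\partial z_i}=\frac{a_iI_j-a_jI_i}{z_i-z_j}\quad(i\ne j),\qquad I_1+\dots+I_n=0 .
\end{equation}
For $a_i=-m_i/\kappa$ it is, up to a gauge transformation, the $\mathfrak{sl}_2$ KZ system on the singular vectors of weight $\sum m_i-2$; see \cite{SV1}. For $a_i=-1/2$ and $n=2g+1$ it is the system of \cite{VZ}.

The system defines the KZ connection on $\Vc=\{I\in E^n\mid\sum I_j=0\}$. By \eqref{conn}, $\Vc$ is dual to $M_0\otimes E$, with $I_j=I(\eta_j)$. An \emph{invariant subbundle} is an $E$-subspace of $\Vc$ stable under the connection. This includes any subbundle given by a limit of rational functions in the Gauss norm, such as those of \cite{Dw,VZ,V2}. Taking annihilators identifies invariant subbundles of rank $k$ with invariant subspaces of $M_0$ of codimension $k$.

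\begin{lem}\label{dual}
Let $a$ be nonresonant. The KZ connections for $a$ and $-a$ are dual, and $c_s(-a)=n-1-c_s(a)$ for large $s$.
\end{lem}

\begin{proof}
The pairing $\sum I_j\tilde I_j/a_j$ is flat, and it is nondegenerate because $\sum a_j\ne0$. For large $s$ we have $[-a_i]_s=p^s-[a_i]_s$, and $p^s$ does not divide $\sum[a_i]_s$.
\end{proof}

\subsection{Solutions modulo $p^s$}
The \emph{$p^s$-hypergeometric solutions} are the polynomial vectors
\[
I_{s,\ell}=\Cf_{t^{\ell p^s-1}}\Big(\frac{[a_1]_s\Phi_s}{t-z_1},\dots,\frac{[a_n]_s\Phi_s}{t-z_n}\Big),\qquad \ell=1,\dots,c_s .
\]
Modulo $p^s$ they are the coordinates of $J_s$, so they solve \eqref{KZ} modulo $p^s$. For $a_i=-1/2$ they are unit multiples of the vectors used in \cite{VZ}.

\subsection{A condition on digits}
Let $\|\cdot\|$ be the distance to the nearest integer, and recall that $a_0=a_1+\dots+a_n$. Consider the condition
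\begin{equation}\label{star}
\limsup_{s\to\infty}\ \min_{0\le i\le n}\big\|[a_i]_s/p^s\big\|>0 .
\end{equation}
It says that for some $L$ there are infinitely many blocks of $L$ consecutive positions on which no $a_i$ has only digits $0$ or only digits $p-1$. It holds for almost all $a$.

\begin{lem}\label{auto}
Condition \eqref{star} holds if $a$ is nonresonant and is either rational or of the form $a_i=-m_i/\kappa$ with positive integers $m_i$.
\end{lem}

\begin{proof}
For a rational $b\in\Z_p\setminus\Z$ the digits are eventually periodic, so $\liminf\|[b]_s/p^s\|>0$. Now let $\kappa$ be irrational. Put $m_0=m_1+\dots+m_n$, $m=m_0m_1\cdots m_n$ and $b=-m/\kappa$. Since $b\notin\Z$, we have $\limsup\|[b]_s/p^s\|>0$. Since $b=(m/m_i)a_i$, we have $\|[b]_s/p^s\|\le(m/m_i)\|[a_i]_s/p^s\|$ for all $0\le i\le n$.
\end{proof}

\section{Congruences for solutions of KZ equations}\label{s5}

\begin{thm}\label{exist}
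Let $a\in\Z_p^n$ be arbitrary and $g\in\Gamma(a)$. There is a unique invariant subbundle $\Lc_g$ of rank $g$, and $\Lc_g\subset\Lc_{g'}$ for $g<g'$ in $\Gamma(a)$. If $s\ge1$ and $c_s=g$, then $I_{s,1},\dots,I_{s,g}$ are linearly independent, and in $E^n$ we have
\[
\dist\big(\langle I_{s,1},\dots,I_{s,g}\rangle,\ \Lc_g\big)\le|p|^{\nu},\qquad \nu=\#\{1\le i\le s\mid c_i=g\}.
\]
\end{thm}

In the setting of \cite{VZ} we have $\nu=s$.

\begin{proof}
Fix $s$ with $c_s=g$. For $0\le j<s$, choose a lift $J^j\colon M_j\to(E^\circ)^g$ of the map $J_{s-j}$ attached to $M_j$. Put $X_j=\ker J^j$ and $\mu_j=\#\{j<i\le s\mid c_i\ge g\}\ge1$. We claim that
\begin{equation}\label{im}
J^j(M_j)\supset p^{\,s-j-\mu_j}(E^\circ)^g .
\end{equation}
Note first what \eqref{im} implies. Changing $J^j$ by a multiple of $p^{s-j}$ preserves \eqref{im} and moves the kernel by at most $|p|^{\mu_j}$. Since $J^j$ is horizontal modulo $p^{s-j}$, we also have $\epsilon(X_j)\le|p|^{\mu_j}$. In particular, $X_j$ is transversal.

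We prove \eqref{im} by descending induction. By Lemma \ref{J} we may take $J^{s-1}$ to be $V$ followed by a projection onto $\sigma^*F_s$, and this map is onto. For $j<s-1$ the same lemma gives $J^j=J'V$, with $J'\equiv\sigma^*J^{j+1}$ modulo $p^{s-j-1}$. So $J'$ satisfies \eqref{im} with index $j+1$. Its kernel $X'$ is within $|p|^{\mu_{j+1}}$ of $\sigma^*X_{j+1}$, hence is transversal. Now $J^j(M_j)=J'(F'+pM')$, where $M'=\sigma^*M_{j+1}$. This module contains $pJ'(M')$, and by transversality it equals $J'(M')$ when $c_{j+1}\ge g$. This proves \eqref{im}.

Let $\tilde s>s$ with $c_{\tilde s}=g$, and let $Y_j$ be the corresponding kernels. Put $\nu_j=\#\{j<i\le s\mid c_i=g\}$. Both $X_{s-1}$ and $Y_{s-1}$ are preimages of transversal subspaces of codimension $c_s$, so they are within $|p|$ of each other by Lemma \ref{contr}. In the general step $X_j=V^{-1}X'$ and $Y_j=V^{-1}Y'$, where $X'$ and $Y'$ are within $|p|^{\nu_{j+1}}$ of $\sigma^*X_{j+1}$ and $\sigma^*Y_{j+1}$. Lemma \ref{contr} and descending induction give $\dist(X_j,Y_j)\le|p|^{\nu_j}$.

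Hence the spaces $X_0$ converge as $s\to\infty$, at the stated rate. The limit is invariant because $\epsilon(X_0)\le|p|^{\mu_0}\to0$. Let $\Lc_g$ be its annihilator. The vectors $I_{s,\ell}$ are congruent modulo $p^s$ to the coordinates of $J^0$. By \eqref{im} they are independent, and their span is within $|p|^{\mu_0}$ of the annihilator of $X_0$. Uniqueness and the inclusions follow from Theorem \ref{nest}.
\end{proof}

\begin{cor}\label{domain}
If $a$ is rational, there is a polynomial $B\in\Z[z]$, nonzero modulo $p$, such that $\Lc_g$ comes from a direct summand over the $p$-adic completion $R_B$ of $\Z_p[z,B^{-1}]$. Thus $\Lc_g$ is an analytic subbundle on the domain $|B(z)|=1$.
\end{cor}

\begin{proof}
Take $K=\Q_p$, and let $N_s$ be the descents of the annihilator of $\Lc_g$. By Theorem \ref{nest}, $N_s$ depends only on $(a^{(s)},c_s)$, which takes finitely many values. Choose $B$ divisible by $\Delta$ so that, where $\bar B\ne0$, each $\bar N_s$ is a subbundle transversal to $\bar F_s$ at every point. Over $R_B$, the operation $V^{-1}\sigma^*$ then takes a direct summand lifting $\bar N_{s+1}$ to a direct summand lifting $\bar N_s$. Start from any lift of $\bar N_s$ and let $s\to\infty$. By Lemma \ref{contr}, the resulting direct summands of $M_0$ converge to $N_0$.
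\end{proof}

\section{All invariant subbundles}\label{s6}

In this section $a$ is nonresonant and $0<k<n-1$.

\subsection{Extreme ranks}

\begin{thm}\label{extreme}
If $k<\min\Gamma(a)$ or $k>\max\Gamma(a)$, there is no invariant subbundle of rank $k$.
\end{thm}

\begin{proof}
By Lemma \ref{dual} we may assume that $k<\min\Gamma(a)$. Let $N_0\subset M_0$ be invariant of codimension $k$, with descents $N_s$. After dropping finitely many levels we may assume that $c_s>k$ for all $s$.

We work over $\Bbbk(z)$. Say that $v\in\bar M_s$ \emph{survives} if $V^lv\ne0$ for all $l$. By Theorem \ref{div} the reduction of $V^l$ has rank $>k$. The kernels increase with $l$, so $\bar N_0$ contains a surviving vector. For $v\in\bar N_s$ and $l\ge1$, the components of $V^lv$ with respect to the monomials $z^\alpha$, $0\le\alpha_i<p^l$, lie in $\bar N_{s+l}\cap\bar F_{s+l}$. If $v$ survives, so does one of them. For $f\in\bar F_s$, Lemma \ref{J} gives
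\[
V^lf=\sum_\ell\Cf_{t^{\ell p^l-1}}(f\Phi_l)\;t^{\ell-1},
\]
where $\Phi_l$ is the master polynomial of $a^{(s)}$.

Take a surviving $f\in\bar N_s\cap\bar F_s$ and clear its denominators. Since $a_i^{(s)}\notin\Z$, we have $p^l-[a_i^{(s)}]_l\to\infty$. So for large $l$ the polynomial $f\Phi_l$ has degree $<p^l$ in each $z_i$, and the components of $V^lf$ lie in $\Bbbk[t]$. Replace $f$ by a surviving component and repeat with $p^l>n$. By homogeneity, the components are now multiples of monomials. Thus some $\bar N_s$ contains a surviving monomial $t^{u-1}$, $1\le u\le c_s$.

None of the coefficients of $\Phi_1$, as a polynomial in $t$, vanishes modulo $p$. So the nonzero components of $Vt^{u-1}$ are, up to scalars, exactly the $t^{\ell-1}$ with $u\le\ell p\le u+\deg_t\Phi_1$. By induction, $\bar N_{s+l}$ contains $t^{\ell-1}$ whenever
\[
u\le\ell p^l\le u+\sum_i[a_i^{(s)}]_l ;
\]
these ranges are nonempty because $t^{u-1}$ survives. Since $\sum_ia_i^{(s)}\notin\Z$, for large $l$ the range is $1\le\ell\le c_{s+l}$. Hence $\bar F_{s+l}\subset\bar N_{s+l}$. As $0<k<c_{s+l}$, this contradicts Lemma \ref{trans}.
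\end{proof}

This already settles the hyperelliptic case. The ranks in the gaps of $\Gamma(a)$ need a different argument.

\subsection{The Pochhammer system}
Single out the variable $x=z_1$, and give $z_2,\dots,z_n$ constant values $\zeta_2,\dots,\zeta_n$. Formula \eqref{conn} becomes
\begin{equation}\label{poch}
\nabla\eta_j=\frac{a_1\eta_j+a_j(\eta_2+\dots+\eta_n)}{x-\zeta_j},\qquad j=2,\dots,n .
\end{equation}
The residue at $\zeta_j$ has eigenvalues $0,\dots,0,a_1+a_j$. The sum of the residues has eigenvalues $a_1,\dots,a_1,\sum a_i$. Suppose that $\sum a_i\notin\{-1,\dots,1-n\}$. Then \eqref{rel} with $h=t,\dots,t^c$ shows that $\eta_2,\dots,\eta_n$ is a basis of $M(a,c)\otimes\Q$, and that the change of basis has bounded degree.

We use two classical facts. First, for nonresonant $a\in\C^n$ the Jordan--Pochhammer system \eqref{poch} has irreducible monodromy, and its local monodromies at the $\zeta_j$ have the form $1+T_j$ with $\operatorname{rank}T_j\le1$ \cite{DR,Os}. Second, an irreducible complex linear Lie algebra containing an operator of rank one is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{sp}$ or $\C\oplus\mathfrak{sp}$ \cite{GQS}.

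\begin{lem}\label{mono}
If $a\in\C^n$ is nonresonant and $a\notin(\frac12+\Z)^n$, then the $k$-th exterior power of \eqref{poch} is irreducible over $\C(x)$.
\end{lem}

\begin{proof}
Since $T_j$ has rank $\le1$, the operator $\ext^k(1+T_j)-1$ is the action of $T_j$ as a derivation. So a monodromy-invariant subspace is stable under the irreducible Lie algebra generated by the $T_j$. We are done if this algebra contains $\mathfrak{sl}$.

Otherwise $n-1\ge4$ and the $T_j$ lie in $\C\oplus\mathfrak{sp}$. Having rank $\le1$, they are then nilpotent elements of $\mathfrak{sp}$. So the monodromy is symplectic and $a_1+a_j\in\Z$ for all $j$. At infinity one of the eigenvalues $e^{\pm2\pi ia_1}$ has multiplicity at least $n-2$, so it equals its inverse. Hence $a\in(\frac12+\Z)^n$.
\end{proof}

\subsection{Towers}
Let $K_1$ be a complete valued extension of $\Q_p$, and let $E_1$ be the completion of $K_1(x)$ for the Gauss norm. A \emph{tower} over $K_1$ is a sequence, indexed by $s\ge0$ or by $s\in\Z$, of pairs $(a^{(s)},c_s)$ and of integral points $\zeta^{(s)}=(\zeta_2^{(s)},\dots,\zeta_n^{(s)})$ whose coordinates have distinct reductions. We require each pair to be the successor of the preceding one, and $\zeta_j^{(s+1)}=(\zeta_j^{(s)})^p$. We do not require the exponents of a tower to be nonresonant. Put
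\[
W_s=\ext^kM(a^{(s)},c_s;x,\zeta^{(s)})
\]
over $E_1^\circ$, with the connection $\nabla$ in the variable $x$. We omit the index $s$ from $\zeta$ when it is clear.

We use the Frobenius lifts $x\mapsto x^p$ and
\[
\sigma_y\colon x\mapsto\zeta_y^p+(x-\zeta_y)^p,\qquad y=2,\dots,n .
\]
For each lift, $\hat V=p^{-\max(k-c_{s+1},0)}\ext^kV$ is an integral map from $W_s$ to the pullback of $W_{s+1}$. Define operators $\Psi_{y,\alpha}\colon W_s\to W_{s+1}$ by
\[
\hat Vv=\sum_{\alpha=0}^{p-1}(x-\zeta_y)^\alpha\,\sigma_y^*(\Psi_{y,\alpha}v).
\]
Formula \eqref{proj}, with $x-\zeta_y$ in place of $z_i$, defines the descent $P'\subset W_{s+1}$ of an invariant subspace $P\subset W_s$, and $\Psi_{y,\alpha}P\subset P'$.

\begin{lem}\label{lift}
The reduction of $\hat V$ modulo $p$ and the descents do not depend on the lift.
\end{lem}

\begin{proof}
Modulo $p$ the operator $\nabla^p$ vanishes on a Frobenius pullback. The sequence formed by $\varphi$ and $V$ is exact modulo $p$, so $\nabla^{2p}\equiv0$ on $M$, and $\nabla^j\to0$. Hence for two lifts $x',x''$ the Taylor series $\sum_j\frac{(x'-x'')^j}{j!}\nabla^j$ converges and identifies the two pullbacks. It is the identity modulo $p$, and it matches the pullbacks of any invariant subspace. It also matches the two maps $V$. Indeed, this follows from Theorem \ref{frob}(ii) for integer exponents, and by continuity in general.
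\end{proof}

Say that $v\in W_s$ \emph{survives} if $|\hat V^lv|=1$ for all $l\ge0$. By Lemma \ref{lift} this does not depend on the lift. The norm $|\hat V^lv|$ is the maximum of the norms $|\Psi_{y,\alpha_l}\cdots\Psi_{y,\alpha_1}v|$. By K\"onig's lemma, $v$ survives if and only if, for a given $y$, some infinite sequence of operators $\Psi_{y,\alpha}$ keeps its norm equal to $1$.

Fix a large constant $C=C(p,n)$. Let $\A_y(b)$ be the set of sums $\sum_{m\ge0}p^mu_m$ with $u_m\in K_1^\circ[x,(x-\zeta_2)^{-1},\dots,(x-\zeta_n)^{-1}]$, where $u_m$ has poles of order $\le b$ at $\zeta_y$ and $\infty$, and of order $\le b+Cm$ at the other $\zeta_j$. We use the same notation for vectors with such coordinates. Put $b_0=C+3$.

\begin{lem}\label{poles}
We have $\Psi_{y,\alpha}\A_y(b)\subset\A_y((b+C)/p+1)$. Hence every sufficiently long product of operators $\Psi_{y,\alpha}$ maps $\A_y(b)$ into $\A_y(b_0)$, and the length needed depends only on $b$, $p$, $n$.
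\end{lem}

\begin{proof}
We first show that, for the lift $\sigma_y$, the entries of $V$ have poles of bounded order at $\zeta_y$ and $\infty$. By continuity we may assume that the $a_i'$ are integers $\ge2$. Let $\Pi(x)$ be the polynomial matrix of integrals of the basis of $M$ from $\zeta_y$ to the other $n-1$ points. Then $V=p\,\Pi'(\sigma_yx)^{-1}\Pi(x)$. Liouville's formula for \eqref{poch} gives
\[
\det\Pi=\text{const}\cdot\prod_j(x-\zeta_j)^{a_1+a_j+O(1)} .
\]
The row of integrals from $\zeta_y$ to $x$ is divisible by $(x-\zeta_y)^{a_1+a_y}$. So $\Pi=DU$ with $D=\diag((x-\zeta_y)^{a_1+a_y},1,\dots,1)$. In the residue disc of $\zeta_y$ the matrix $U$ is holomorphic, and $U^{-1}$ has only a pole of bounded order at $\zeta_y$. The same holds for $\Pi'$, and
\[
D'(\sigma_yx)^{-1}D(x)=\diag((x-\zeta_y)^{d_1+d_y},1,\dots,1).
\]
Thus $V$ has only a pole of bounded order in this disc. At infinity the same row has degree $\le n+\sum a_i$ and the other rows have degree $\le a_1$. The same argument applies with $D=\diag(x^{n+\sum a_i},x^{a_1},\dots,x^{a_1})$.

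Together with Theorem \ref{frob}(iii), this shows that the entries of $\hat V$ lie in $\A_y(C)$ if $C$ is large. It remains to see that taking components maps $\A_y(b)$ into $\A_y(b/p+1)$. This is clear for polynomials and for principal parts at $\zeta_y$. At another $\zeta_j$, write $(x-\zeta_j)^p=\sigma_yx-\zeta_j^p+p\,r(x)$ with $\deg r<p$. Then
\[
(x-\zeta_j)^{-pq}=\sum_{i\ge0}\binom{-q}{i}p^ir(x)^i(\sigma_yx-\zeta_j^p)^{-q-i}.
\]
So a term $p^mu_m$ contributes terms that are divisible by $p^{m+i}$ and have pole order at most $(b+Cm)/p+1+i\le b/p+1+C(m+i)$.
\end{proof}

\subsection{Threads}
A \emph{thread} in a two-sided tower is an index $y$ together with vectors $v_s\in W_s$, $s\in\Z$, such that
\[
v_s\in\A_y(b_0),\qquad |v_s|=1,\qquad v_{s+1}=\Psi_{y,\alpha_s}v_s\ \text{ for some }\alpha_s .
\]
Let $P_s$ be the $E_1$-span of $v_s,\nabla v_s,\nabla^2v_s,\dots$. Then $P_{s+1}$ is contained in the descent of $P_s$. The \emph{rank} of the thread is $\max_s\dim P_s$, and it is attained for all $s\ll0$.

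We construct threads as limits. Fix a nonprincipal ultrafilter on the positive integers. Bounded sequences in $K_1$, modulo those that tend to $0$ along the ultrafilter, form a complete valued field $K_1^*\supset K_1$. Suppose that for each $m$ we have a tower and vectors $v_s^m$, $s\ge-m$, that satisfy the conditions on a thread modulo $p^m$, with a fixed $y$. Take the limits of the digits, the carries, the indices $\alpha_s$, the points $\zeta^{(s)}$, and the partial fraction coefficients of the vectors. This gives a two-sided tower over $K_1^*$ and a thread in it. Indeed, modulo a fixed power of $p$, an element of $\A_y(b_0)$ has a bounded number of coefficients, and $\Psi_{y,\alpha}$ depends on finitely many digits. For the same reason, norms and the vanishing of wedge products of derivatives pass to the limit.

Call a two-sided tower \emph{regular} if the following two conditions hold.
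\begin{itemize}
\item For each $0\le i\le n$, the digits $d_{i,s}$, $s\in\Z$, are neither all $0$ nor all $p-1$.
\item The digits $d_{i,s}$, $1\le i\le n$, $s\in\Z$, are not all equal to $(p-1)/2$.
\end{itemize}
In a regular tower, for any integer $e$,
\begin{equation}\label{esc}
\text{each of the equations }a_i^{(s)}=e,\quad \textstyle\sum_ia_i^{(s)}=e\ \text{ fails for all }s\ll0 .
\end{equation}
Otherwise some $a_i^{(s)}$, $0\le i\le n$, would equal a fixed integer for arbitrarily negative $s$, and its digits would be all $0$ or all $p-1$. Likewise, $a^{(s)}$ cannot equal a fixed point of $(\frac12+\Z)^n$ for arbitrarily negative $s$.

\begin{thm}\label{thread}
Every thread in a regular tower has rank $\binom{n-1}{k}$.
\end{thm}

\begin{proof}
Suppose not. Among all towers with the given digits and carries, over all fields, choose a thread $(v_s)$ of minimal rank $\rho<\binom{n-1}k$. For $s\ll0$ the space $P_{s+1}$ is the descent of $P_s$. Below, the implied constants may depend on the threads.

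\smallskip
\emph{Step 1. We may assume that for every $y$ there is a thread with index $y$ that generates $P_s$ for all $s\ll0$.}
The vector $v_{-l}$ survives. Apply to it an infinite sequence of operators $\Psi_{y,\alpha}$ that keeps its norm equal to $1$. By Lemma \ref{lift}, the resulting vectors lie in the descents of $P_{-l}$. Modulo $p^m$, the vector $v_{-l}$ lies in $\A_y(b_0+Cm)$. By Lemma \ref{poles}, if $l$ is large in terms of $m$, the new vectors lie in $\A_y(b_0)$ modulo $p^m$ for all $s\ge-m$. In the limit we get a thread with index $y$ over $K_1^*$, which lies in $P_s$ for $s\ll0$. By minimality it generates $P_s$ for $s\ll0$. Do this for all $y$, and replace $K_1$ by $K_1^*$.

\smallskip
\emph{Step 2. For each of these threads, the Wronskian $w_s=v_s\wedge\nabla v_s\wedge\dots\wedge\nabla^{\rho-1}v_s$ satisfies $|w_s|\ge|p|^{O(|s|)}$ as $s\to-\infty$.}
Replacing $\nabla$ by $\vartheta=(x-\zeta_y)\nabla$ does not change $|w_s|$. The derivation has norm $\le1$, and $\vartheta$ has norm $\le1$ on $P_s$. By the Christol--Dwork theorem \cite[Theorem 6.5.3]{Ke}, the monic operator of order $\rho$ in $\vartheta$ that kills $v_s$ therefore has coefficients in $E_1^\circ$. So the $E_1^\circ$-span $\mathcal M$ of $v_s,\vartheta v_s,\dots,\vartheta^{\rho-1}v_s$ is stable under $\vartheta$.

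By \eqref{proj}, $\hat V\mathcal M$ contains $\sigma_y^*v_{s+1}$. Hence it contains $p^i\sigma_y^*(\vartheta^iv_{s+1})$ for all $i$. Since $\hat V$ is integral, taking the wedge product gives $|w_s|\ge|p|^{\rho(\rho-1)/2}|w_{s+1}|$.

\smallskip
\emph{Step 3. For $s\ll0$, the space $P_s$ is defined over $K_1(x)$ and has degree $O(|s|)$.}
Here the degree is that of a primitive polynomial Pl\"ucker vector. Let $\mathcal U_y$ be the affinoid obtained from $\mathbb P^1$ by removing the residue discs of the $\zeta_j$, $j\ne y$. These affinoids cover $\mathbb P^1$.

The Wronskian of the thread with index $y$ lies in $\A_y(b_1)$ for a constant $b_1$. So its coordinates are meromorphic on $\mathcal U_y$, with poles of bounded order at $\zeta_y$ and $\infty$ only. Take a coordinate of maximal norm and scale it to have norm $1$. By Step 2, its reduction is a rational function of degree $O(|s|)$. So this coordinate has $O(|s|)$ zeros on $\mathcal U_y$.

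The ratios of the other coordinates to this one are Pl\"ucker coordinates of $P_s$, and do not depend on $y$. They are thus meromorphic on $\mathbb P^1$, hence rational, with a common denominator of degree $O(|s|)$.

\smallskip
\emph{Step 4. The degree is bounded for infinitely many negative $s$.}
By \eqref{esc}, for $s\ll0$ we may use the basis $\eta_2,\dots,\eta_n$. This changes degrees by $O(1)$. Let $w$ be a primitive polynomial Pl\"ucker vector of $P_s$ in this basis, of degree $D_s$. Then
\[
\nabla w=\sum_j\frac{\beta_j}{x-\zeta_j}\,w ,
\]
where $\beta_j$ is an eigenvalue of the residue at $\zeta_j$ acting on $\ext^\rho\ext^k$. Comparing leading coefficients shows that $\sum\beta_j-D_s$ is an eigenvalue of the sum of the residues. Hence $D_s=\lambda(a^{(s)})$, where $\lambda$ belongs to a fixed finite set of linear forms with integer coefficients.

Choose a form $\lambda$ that occurs for infinitely many negative $s$. We have $\lambda(a^{(s)})=p\,\lambda(a^{(s+1)})+e_s$, where the $e_s$ are bounded integers. So all the numbers $\lambda(a^{(s)})$ are integers, and as $s\to-\infty$ they either stay bounded or grow exponentially. Step 3 excludes exponential growth. Thus $D_s\le D$ for a constant $D$ and infinitely many negative $s$.

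\smallskip
\emph{Step 5. Conclusion.}
Let $\Sigma\subset\mathbb A^n$ be the set of exponents for which, for some distinct $\zeta_j$, the $k$-th exterior power of \eqref{poch} has an invariant subspace of dimension $\rho$ and degree $\le D$. By Chevalley's theorem, $\Sigma$ is constructible over $\Q$. By Lemma \ref{mono}, $\Sigma(\C)$ is covered by the hyperplanes $a_i=e$ and $\sum a_i=e$, $e\in\Z$, and the points of $(\frac12+\Z)^n$. A constructible set over $\C$ that is covered by countably many subvarieties is covered by finitely many of them. This finite covering then holds over every field of characteristic $0$. By Step 4, $a^{(s)}\in\Sigma$ for infinitely many negative $s$. This contradicts \eqref{esc} and the statement following it.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $p$ be any prime and let $a\in\Z_p^n$ be nonresonant. Suppose that $a_i=-m_i/\kappa$ with positive integers $m_i$, or more generally that \eqref{star} holds. Then, over any field of constants $K$, the invariant subbundles of the KZ connection are exactly $0$, $\Vc$, and the $\Lc_g$ with $g\in\Gamma(a)$.
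\end{thm}

\begin{proof}
By Lemma \ref{auto}, condition \eqref{star} holds. By Theorem \ref{exist}, we only have to exclude subbundles of rank $k\notin\Gamma(a)$, $0<k<n-1$. If $a\in(\frac12+\Z)^n$, then $n$ is odd, $\Gamma(a)=\{(n-1)/2\}$, and Theorem \ref{extreme} applies. Assume now that $a\notin(\frac12+\Z)^n$.

We first find positions $s_m\to\infty$ such that the digits and carries, shifted by $s_m$, converge to those of a regular tower. Condition \eqref{star} gives a limit that satisfies the first condition of regularity. Suppose that it fails the second. Then $a_0^{(s)}=c_s-n/2$ in the limit, so $n$ is odd. Moreover, there are arbitrarily long runs of positions at which $a_1,\dots,a_n$ all have the digit $(p-1)/2$. Each run ends, because $a\notin(\frac12+\Z)^n$. After a bounded number of steps in such a run, the carry is $(n-1)/2$ and the digit of $a_0$ is $(p-1)/2$ as well. So we obtain a regular limit by placing $s_m$ at the ends of these runs.

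Let $N\subset M_0$ be invariant of codimension $k$. After passing to a descent we may assume that $c_s\ne k$ for all $s$. Let $K_1$ be the completion of $K(z_2,\dots,z_n)$, so that $E_1=E$, and take the tower with $\zeta_j^{(0)}=z_j$. The space $H=N\wedge\ext^{k-1}M_0$ is an invariant hyperplane in $W_0$.

By Theorem \ref{div}, the $k$-th and $(k+1)$-th elementary divisors of $V^l$ are equal. So the reduction of $\hat V^l$ has rank at least $2$ for every $l$. The kernels increase with $l$. Hence $H$ contains a surviving vector $v$.

Fix $y$. For each $m$, multiply $v$ by a polynomial of norm $1$ so that it becomes congruent to a polynomial vector modulo $p^m$. Then apply an infinite sequence of operators $\Psi_{y,\alpha}$ that keeps its norm equal to $1$. The resulting vectors lie in the descents of $H$. By Lemma \ref{poles}, from some level on they lie in $\A_y(b_0)$ modulo $p^m$. Pass to a subsequence of the positions so that $s_m-m$ exceeds this level, shift by $s_m$, and take the limit. We obtain a thread in a regular tower. Each of the approximating vectors lies in an invariant hyperplane, so the rank of the thread is less than $\binom{n-1}{k}$. This contradicts Theorem \ref{thread}.
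\end{proof}

\begin{cor}
Let all the weights be equal to $1$, so that $a_i=-1/\kappa$.
\begin{enumerate}
\item[(i)] If $\kappa=2$, $n=2g+1$ and $p$ is odd, there is exactly one proper nonzero invariant subbundle. It has rank $g$, and for $p>2g+1$ it is the subbundle of \cite{VZ}.
\item[(ii)] If $\kappa=q\ge2$ is an integer prime to $p$ and $n=qg+1$, there is exactly one proper nonzero invariant subbundle of rank $jg$ for each $1\le j<q$ that is a power of $p$ modulo $q$, and there are no others.
\item[(iii)] If every finite word occurs among the digits of $-1/\kappa\in\Z_p$, which is the case almost everywhere, the invariant subbundles form a complete flag.
\end{enumerate}
\end{cor}

\begin{proof}
We have $c_s=\lfloor n[-1/\kappa]_s/p^s\rfloor$. For $\kappa=q$ we have $[-1/q]_s=(jp^s-1)/q$, where $1\le j<q$ and $jp^s\equiv1\pmod q$. So $c_s=jg$ for large $s$, which gives (i) and (ii). In case (iii) every point of $[0,1]$ is a limit point of the sequence $[-1/\kappa]_s/p^s$, so $\Gamma(a)=\{0,\dots,n-1\}$.
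\end{proof}

\subsection{Remarks}

\subsubsection{}
For a nonresonant $a$ that fails \eqref{star}, Theorems \ref{exist} and \ref{extreme} still give the complete list if $\Gamma(a)$ is an interval. The case left open is that of a rank in a gap of $\Gamma(a)$. By Lemma \ref{auto}, it does not arise for KZ equations with positive integer weights.

\subsubsection{}
For general irrational exponents, the subbundles are constructed over the field $E$. We do not claim that a single polynomial $B$ describes a domain for them, as it does in Corollary \ref{domain}.

\subsubsection{}
If some exponent lies outside $\Z_p$, the master polynomials $\Phi_s$ are not defined. We have not considered such exponents.

\begin{thebibliography}{GQS}

\bibitem[Bl]{Bl} R.~Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, arXiv:2607.21033.

\bibitem[DA]{DA} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. \textbf{198} (2023), 619--656.

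\bibitem[dJ]{dJ} A.\,J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

\bibitem[DR]{DR} M.~Dettweiler and S.~Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.

\bibitem[Dw]{Dw} B.~Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37} (1969), 27--115.

\bibitem[GQS]{GQS} V.~Guillemin, D.~Quillen and S.~Sternberg, \emph{The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. \textbf{18} (1967), 107--112.

\bibitem[Ka]{Ka} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[Ke]{Ke} K.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[Ma]{Ma} B.~Mazur, \emph{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. \textbf{78} (1972), 653--667.

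\bibitem[Os]{Os} T.~Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs \textbf{28}, 2012; arXiv:1102.2792, Section 15.3.

\bibitem[SV1]{SV1} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem[SV2]{SV2} V.~Schechtman and A.~Varchenko, \emph{Solutions of KZ differential equations modulo $p$}, arXiv:1707.02615.

\bibitem[Ts]{Ts} N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. \textbf{231} (2023), 39--109.

\bibitem[V1]{V1} A.~Varchenko, \emph{Notes on solutions of KZ equations modulo $p^s$ and $p$-adic limit $s\to\infty$}, arXiv:2103.01725.

\bibitem[V2]{V2} A.~Varchenko, \emph{Dwork-type congruences and $p$-adic KZ connection}, arXiv:2205.01479.

\bibitem[VV]{VV} A.~Varchenko and V.~Vologodsky, \emph{On $p$-adic solutions to KZ equations, ordinary crystals, and $p^s$-hypergeometric solutions}, arXiv:2406.19318.

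\bibitem[VZ]{VZ} A.~Varchenko and W.~Zudilin, \emph{Congruences for Hasse--Witt matrices and solutions of $p$-adic KZ equations}, arXiv:2108.12679.

\end{thebibliography}

\end{document}
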